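\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Characterization of Symmetric $s$-Plateaued Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $s$-plateaued partition of an $n$-dimensional vector space over $\mathbb{F}_{p}$ yields an $s$-plateaued function under every balanced labeling of its sets. Wang, Wei, Fu, Li and Li characterized the $s$-plateaued partitions $\{A_{i}, 1\leq i\leq K\}$ with $p$ odd, $K\geq 5$ and $-A_{i}=A_{i}$. We give a short elementary proof of their theorem in its full generality. Exchanging opposite labels on two pairs of sets moves a Walsh coefficient along a vertical line, and a line meets a circle in at most two points. This observation replaces the analysis of cardinalities, the ideal factorizations and the case analysis on which the original proof depends. We also derive the two applications of the theorem, to functions of $(p-1)$-form and to spreads.
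\end{abstract}

\section{Introduction}

Plateaued functions \cite{ZZ} are cryptographic functions whose nonzero Walsh coefficients all have one absolute value. They include the bent functions. Anbar and Meidl \cite{AM} introduced bent partitions, each of which produces many bent functions. Wang, Wei, Fu, Li and Li \cite{WWFLL1} extended this notion to $s$-plateaued partitions, the case $s=0$ being that of bent partitions.

Call a partition $\Gamma=\{A_{i}, 1\leq i\leq K\}$ \emph{symmetric} if $-A_{i}=A_{i}$ for all $i$. The main result of \cite{WWFLL1}, Theorem 6 there, characterizes symmetric $s$-plateaued partitions for odd $p$ and $K\geq 5$. The depth $K$ must be a power of $p$, and the components of the associated vectorial function must have a common Walsh support, a common sign at each point, and duals that depend linearly on the component. The proof in \cite{WWFLL1} first obtains the parity of $n+s$ from a classification of the cardinalities $|A_{i}|$. It then compares supports and signs by factoring ideals of $\mathbb{Z}[\zeta_{p}]$ and using the structure of its units. For $p\geq 5$, it determines the duals by a lemma that rests on the long case analysis proving \cite[Theorem 2]{WWF}.

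Two later papers treat $s=0$ without symmetry. Wu \cite{Wu} showed by averaging that every bent partition has prime power depth; that argument does not describe the duals. In \cite{WWFLL2}, the duals are described for weakly regular bent partitions, again by means of \cite[Theorem 2]{WWF}. For $s>0$, we know of no proof other than the original one.

In this paper, we prove \cite[Theorem 6]{WWFLL1} from a single lemma about real numbers, Parseval's identity, and two facts: $\mathbb{Z}[\zeta_{p}]\cap\mathbb{Q}=\mathbb{Z}$ and $\sqrt{-1}\notin\mathbb{Q}(\zeta_{p})$. All $s$ and all odd $p$ are handled together. Several ingredients are not ours. Exchanging the labels of one or two pairs of sets is a standard device, used in \cite{WWF,WWFLL1,WWFLL2}. Those papers also aim at showing that all but one of the character sums of the $A_{i}$ are equal, and \cite{WWF,WWFLL1} deduce from this that $K$ is a power of $p$. The observation that symmetry makes the generated functions unbalanced, and the idea of the converse, are from \cite{WWFLL1}. The new step is to choose the exchanges so that the resulting Walsh coefficients are collinear.

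Section II fixes the notation and recalls some standard facts. Section III contains the whole proof of the characterization. Section IV derives its applications, and Section V concludes the paper.

\section{Preliminaries}

\subsection{Notations}
\begin{itemize}
\item $p$ is an odd prime and $\zeta_{p}=e^{2\pi\sqrt{-1}/p}$.
\item $V_{n}^{(p)}$ is an $\mathbb{F}_{p}$-vector space of dimension $n$ with a nondegenerate inner product $\langle,\rangle_{n}$.
\item $s$ is an integer with $0\leq s<n$, as in \cite{WWFLL1}, and $R=p^{\frac{n+s}{2}}$.
\item For $D\subseteq V_{n}^{(p)}$, write $D^{*}=D\setminus\{0\}$ and $\chi_{a}(D)=\sum_{x\in D}\zeta_{p}^{\langle a,x\rangle_{n}}$.
\item $\delta_{D}$ is the indicator function of $D$, and $\delta_{j}=\delta_{\{j\}}$. For a function $f$, write $D_{f,j}=\{x: f(x)=j\}$.
\item A map from a finite set to $\mathbb{F}_{p}$ is \emph{balanced} if it takes all values equally often.
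\end{itemize}

\subsection{Plateaued functions and plateaued partitions}

For $f: V_{n}^{(p)}\rightarrow\mathbb{F}_{p}$, let
\begin{equation*}
W_{f}(a)=\sum_{x\in V_{n}^{(p)}}\zeta_{p}^{f(x)-\langle a,x\rangle_{n}},\qquad S_{f}=\{a\in V_{n}^{(p)}: W_{f}(a)\neq 0\}
\end{equation*}
be its \emph{Walsh transform} and \emph{Walsh support}. We call $f$ \emph{$s$-plateaued} if $|W_{f}(a)|\in\{0,R\}$ for all $a$, and \emph{bent} if moreover $s=0$. Parseval's identity then gives $|S_{f}|=p^{n-s}$. It is known \cite{HLL} that for an $s$-plateaued function,
\begin{equation}\label{dual}
W_{f}(a)=\epsilon_{f}(a)R\,\zeta_{p}^{f^{*}(a)},\qquad a\in S_{f},
\end{equation}
where $f^{*}(a)\in\mathbb{F}_{p}$ and $\epsilon_{f}(a)\in\{\pm1,\pm\sqrt{-1}\}$, with $\epsilon_{f}(a)=\pm1$ when $n+s$ is even. Since $p$ is odd, this expression is unique. It defines the \emph{sign} $\epsilon_{f}$ and the \emph{dual} $f^{*}$. In Section III, Eq. \eqref{dual} serves only as this definition.

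The \emph{components} of a map $F$ with values in $V_{m}^{(p)}$ are $F_{c}(x)=\langle c,F(x)\rangle_{m}$ for $c\neq 0$. A map $F: V_{n}^{(p)}\rightarrow V_{m}^{(p)}$ is \emph{vectorial $s$-plateaued} if every component is $s$-plateaued.

\begin{definition}[\cite{WWFLL1}]
Let $\Gamma=\{A_{i}, i\in I\}$ be a partition of $V_{n}^{(p)}$, where $K=|I|$ is a multiple of $p$. Each balanced map $B: I\rightarrow\mathbb{F}_{p}$ generates a function $f_{B}$, equal to $B(i)$ on $A_{i}$. If every $f_{B}$ is $s$-plateaued, then $\Gamma$ is an $s$-plateaued partition of depth $K$. For $s=0$, it is a bent partition.
\end{definition}

We do not need to assume that the $A_{i}$ are nonempty; see Corollary \ref{cor1}.

\subsection{Some facts on cyclotomic fields}

The following facts are standard \cite{IR}. Only the first two are used in Section III.
\begin{itemize}
\item[(F1)] $\mathbb{Z}[\zeta_{p}]\cap\mathbb{Q}=\mathbb{Z}$.
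\item[(F2)] $\sqrt{-1}\notin\mathbb{Q}(\zeta_{p})$.
\item[(F3)] If $r_{j}\in\mathbb{Q}$ and $\sum_{j\in\mathbb{F}_{p}}r_{j}\zeta_{p}^{j}=0$, then all $r_{j}$ are equal.
\item[(F4)] All sums $\chi_{a}(D)$ are rational if and only if $cD=D$ for all $c\in\mathbb{F}_{p}^{*}$. Indeed, the automorphism $\zeta_{p}\mapsto\zeta_{p}^{c}$ sends $\chi_{a}(D)$ to $\chi_{a}(cD)$, and a set is determined by its character sums.
\end{itemize}

\section{Characterization of symmetric $s$-plateaued partitions}

For a partition $\Gamma=\{A_{i}, i\in I\}$, put $z_{i}(a)=\chi_{-a}(A_{i})$. Then
\begin{equation}\label{walsh}
W_{f_{B}}(a)=\sum_{i\in I}z_{i}(a)\zeta_{p}^{B(i)}.
\end{equation}
Suppose that, at some point $a$, at least $K-1$ of the numbers $z_{i}(a)$ are equal. That is, there are numbers $y(a), d(a)$ and an index $G(a)$ with
\begin{equation}\label{spike}
z_{i}(a)=y(a)+d(a)\delta_{G(a)}(i),\qquad i\in I.
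\end{equation}
Since $\sum_{i}\zeta_{p}^{B(i)}=0$ for balanced $B$, it follows that
\begin{equation}\label{value}
W_{f_{B}}(a)=d(a)\zeta_{p}^{B(G(a))}\quad\text{for every balanced }B.
\end{equation}
The following lemma will give Eq. \eqref{spike}.

\begin{lemma}\label{line}
Let $K\geq 5$ be a multiple of $p$, and let $z_{1},\dots,z_{K}$ be real numbers. Suppose that $W(B)=\sum_{i=1}^{K}z_{i}\zeta_{p}^{B(i)}$ has absolute value $0$ or $R$ for every balanced $B:\{1,\dots,K\}\rightarrow\mathbb{F}_{p}$. Then at least $K-1$ of the $z_{i}$ are equal, or $W$ takes both of the values $0$ and $R\sqrt{-1}$.
\end{lemma}

\begin{proof}
Assume that no $K-1$ of the $z_{i}$ are equal. When they are listed in nondecreasing order, the first differs from the second to last, and the second differs from the last. As $K\geq5$, the indices $1,2,K-2,K-1$ are distinct, so we may renumber to have $z_{1}\neq z_{K-1}$ and $z_{2}\neq z_{K-2}$.

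Take $B(i)=i \bmod p$. For $j=1,2$, exchanging the labels $B(j)=j$ and $B(K-j)=-j$ adds to $W(B)$ the number
\begin{equation*}
u_{j}=(z_{K-j}-z_{j})(\zeta_{p}^{j}-\zeta_{p}^{-j}),
\end{equation*}
which is purely imaginary and nonzero. Hence
\begin{equation*}
W(B),\quad W(B)+u_{1},\quad W(B)+u_{2},\quad W(B)+u_{1}+u_{2}
\end{equation*}
are values of $W$ on one vertical line, and at least three of them are distinct. The line meets the circle $|w|=R$ in at most two points, so one of the three is $0$. The line is therefore the imaginary axis, and the other two are $\pm R\sqrt{-1}$.
\end{proof}

We now prove the characterization, which is \cite[Theorem 6]{WWFLL1}.

\begin{theorem}\label{main}
Let $p$ be an odd prime, let $K\geq5$ be a multiple of $p$, and let $\Gamma=\{A_{i}, 1\leq i\leq K\}$ be a symmetric partition of $V_{n}^{(p)}$. Statements (i) and (ii) below are equivalent.

(i) $\Gamma$ is an $s$-plateaued partition.

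(ii) $K=p^{m}$ for some $m$. Moreover, when $\Gamma$ is indexed as $\{A_{i}, i\in V_{m}^{(p)}\}$, the map $F$ equal to $i$ on $A_{i}$ is vectorial $s$-plateaued, and there are a set $S$ and functions $\epsilon$ on $S$ and $G: S\rightarrow V_{m}^{(p)}$ such that, for every nonzero $c\in V_{m}^{(p)}$,
\begin{equation*}
S_{F_{c}}=S,\qquad \epsilon_{F_{c}}=\epsilon,\qquad (F_{c})^{*}=G_{c}.
\end{equation*}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$: The numbers $z_{i}(a)\in\mathbb{Z}[\zeta_{p}]$ are real because $-A_{i}=A_{i}$. By Eq. \eqref{walsh}, Lemma \ref{line} applies to them for each $a$.

First take $a=0$. Pairing $x$ with $-x$ gives $W_{f_{B}}(0)\in\zeta_{p}^{f_{B}(0)}+2\mathbb{Z}[\zeta_{p}]$. This is never $0$, since $\frac{1}{2}\notin\mathbb{Z}[\zeta_{p}]$ by (F1). So the lemma gives Eq. \eqref{spike} at $a=0$. Here $z_{i}(0)=|A_{i}|$, so $d(0)$ is an integer, and by Eq. \eqref{value} so is $R=|d(0)|$.

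By (F2), the number $R\sqrt{-1}$ now lies outside $\mathbb{Q}(\zeta_{p})$, so it is never a Walsh coefficient. The lemma therefore gives Eq. \eqref{spike} at every $a$. As $d(a)$ is real, Eq. \eqref{value} shows that $d(a)\in\{0,\pm R\}$. Put $S=\{a: d(a)\neq0\}$ and $\epsilon(a)=d(a)/R$ for $a\in S$. By Eq. \eqref{value}, every $f_{B}$ has Walsh support $S$, sign $\epsilon$ and dual $B\circ G$.

Since $|S|=p^{n-s}>1$, there is a nonzero $a\in S$. Summing Eq. \eqref{spike} over $i$ gives $0=Ky(a)\pm R$. Thus $R/K=\mp y(a)$ lies in $\mathbb{Z}[\zeta_{p}]\cap\mathbb{Q}=\mathbb{Z}$, and $K$ is a power $p^{m}$ of $p$. Index $\Gamma$ by $V_{m}^{(p)}$ in any way. Then $F_{c}=f_{B}$ for the balanced map $B(i)=\langle c,i\rangle_{m}$, and (ii) follows.

$(ii)\Rightarrow(i)$: Put $d(a)=\epsilon(a)R$ for $a\in S$, and put $d(a)=0$ and $G(a)=0$ for $a\notin S$. For every $a$ and every $c\neq0$,
\begin{equation*}
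\sum_{i\in V_{m}^{(p)}}\big(z_{i}(a)-d(a)\delta_{G(a)}(i)\big)\zeta_{p}^{\langle c,i\rangle_{m}}=W_{F_{c}}(a)-d(a)\zeta_{p}^{G_{c}(a)}=0.
\end{equation*}
By Fourier inversion on $V_{m}^{(p)}$, the expression in parentheses does not depend on $i$. This is Eq. \eqref{spike}, and Eq. \eqref{value} shows that every $f_{B}$ is $s$-plateaued.
\end{proof}

\begin{remark}
The second alternative in Lemma \ref{line} cannot be omitted. For $p=3$ and $(z_{1},\dots,z_{6})=(1,-1,0,0,0,0)$, every $|W(B)|$ is $0$ or $\sqrt{3}$. This is why the proof begins at $a=0$, where it shows that $R$ is an integer.
\end{remark}

\section{Applications to $(p-1)$-forms and spreads}

In this section, we recover the consequences of Theorem \ref{main} drawn in \cite{WWFLL1}. We keep the notation of its proof.

\begin{corollary}\label{cor1}
Let $\Gamma$ be a symmetric $s$-plateaued partition of depth $K\geq5$. Then $n+s$ is even, and for all $a$ and $i$,
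\begin{equation}\label{sums}
\chi_{-a}(A_{i})=\frac{p^{n}\delta_{0}(a)-d(a)}{K}+d(a)\delta_{G(a)}(i).
\end{equation}
Furthermore, $cA_{i}=A_{i}$ for all $c\in\mathbb{F}_{p}^{*}$, the set $A_{G(0)}$ contains $0$, and no $A_{i}$ is empty.
\end{corollary}

\begin{proof}
The integrality of $R$ means that $n+s$ is even. Summing Eq. \eqref{spike} over $i$ gives $Ky(a)+d(a)=p^{n}\delta_{0}(a)$, and hence Eq. \eqref{sums}. These sums are rational, so (F4) gives $cA_{i}=A_{i}$. The $K-1$ sets with $i\neq G(0)$ all have size $(p^{n}-d(0))/K>0$. The set containing $0$ is the only one of odd size, so it is $A_{G(0)}$.
\end{proof}

A function $f$ is of \emph{$(p-1)$-form} if $f(cx)=f(x)$ for all $c\in\mathbb{F}_{p}^{*}$ and all $x$. The case $K=p$ gives \cite[Corollary 1]{WWFLL1}.

\begin{corollary}
Let $p\geq5$, and let $f: V_{n}^{(p)}\rightarrow\mathbb{F}_{p}$ satisfy $f(-x)=f(x)$. Then $\{D_{f,i}, i\in\mathbb{F}_{p}\}$ is an $s$-plateaued partition if and only if $n+s$ is even and $f$ is an $s$-plateaued function of $(p-1)$-form.
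\end{corollary}

\begin{proof}
The partition generates $f$, so necessity follows from Corollary \ref{cor1}. Conversely, the numbers $z_{i}(a)=\chi_{-a}(D_{f,i})$ are rational by (F4). By Eq. \eqref{dual}, $\sum_{i}z_{i}(a)\zeta_{p}^{i}=d\zeta_{p}^{k}$ for some $k\in\mathbb{F}_{p}$ and some integer $d\in\{0,\pm R\}$. Now (F3) gives Eq. \eqref{spike} with $d(a)=d$, and Eq. \eqref{value} finishes the proof.
\end{proof}

Let $n$ be even and $q=p^{\frac{n}{2}}$. A \emph{spread} of $V_{n}^{(p)}$ consists of $q+1$ subspaces of size $q$, any two of which meet only in $0$. Anbar and Meidl \cite{AM} asked whether every bent partition of depth $q$ arises from a spread. The next theorem is \cite[Theorem 7]{WWFLL1} without its extra hypothesis for $p=3$. A version for weakly regular bent partitions that need not be symmetric is given in \cite{WWFLL2}, and the negative count $4-q$ used below appears there for $p=2$. The proof in \cite{WWFLL1} ends by citing a completion theorem \cite{Metsch}. We use instead a direct argument in the spirit of \cite{Shrikhande}.

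\begin{theorem}
Let $p$ be odd, $n\geq4$ be even, and $q=p^{\frac{n}{2}}$. Every symmetric bent partition of $V_{n}^{(p)}$ of depth $q$ has the form $\{U_{0}\cup U_{1}, U_{2}^{*},\dots,U_{q}^{*}\}$ for a spread $\{U_{0},\dots,U_{q}\}$.
\end{theorem}

\begin{proof}
Here $K=R=q\geq9$ and $S=V_{n}^{(p)}$, so Eq. \eqref{sums} reads
\begin{equation*}
\chi_{-a}(A_{i})+\epsilon(a)=q\delta_{0}(a)+\epsilon(a)q\delta_{G(a)}(i).
\end{equation*}
The set $A_{i}^{*}$ is a disjoint union of sets $\mathbb{F}_{p}^{*}x$, each with character sum $p-1$ or $-1$. Hence $\chi_{-a}(A_{i})\equiv|A_{i}| \pmod p$, and $\epsilon(a)$ is a constant $\epsilon\in\{\pm1\}$. Squaring the last display gives
\begin{equation*}
(\chi_{-a}(A_{i})+\epsilon)^{2}=\epsilon q(\chi_{-a}(A_{i})+\epsilon)+\lambda_{i}q^{2}\delta_{0}(a),\qquad\lambda_{i}=1-\epsilon+2\epsilon\delta_{G(0)}(i).
\end{equation*}
By Fourier inversion, for every $v\neq0$,
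\begin{equation}\label{count}
|\{(x,y)\in A_{i}\times A_{i}: x+y=v\}|=\epsilon(q-2)\delta_{A_{i}}(v)+\lambda_{i}.
\end{equation}
Let $i\neq G(0)$. If $\epsilon=-1$, this count is $4-q<0$ for $v\in A_{i}$. Thus $\epsilon=1$, and the count is $0$ for nonzero $v\notin A_{i}$. So $A_{i}\cup\{0\}$ is closed under addition, and is a subspace of size $q$.

It remains to split $H=A_{G(0)}$, which has size $2q-1$ and is closed under scalar multiplication. By Eq. \eqref{count}, a vector outside $H$ has exactly two ordered representations as a sum of two elements of $H$. The summands are distinct because $2H=H$, so the representation is unique up to order. For $h\in H^{*}$, the set $T_{h}=\{x\in H: h-x\in H\}$ contains $0$ and $h$, and has size $q$ by Eq. \eqref{count}.

We claim that $x-y\in H$ for all $x,y\in T_{h}$. Otherwise, uniqueness applied to $x+(-y)=(x-h)+(h-y)$ gives $x+y=h$. Applied to $x+(-y)=2x+(-h)$, it then gives $x=0$ or $x=-h$. In both cases $x-y=2x-h$ is a multiple of $h$ and lies in $H$, a contradiction.

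For $x\in T_{h}^{*}$, the claim gives $T_{h}\subseteq T_{x}$, and so $T_{h}=T_{x}$. By definition, $-x\in T_{x}$ and $x-T_{x}=T_{x}$. Hence $T_{h}$ is a subspace, and two such subspaces with a common nonzero vector coincide. Since $|H^{*}|=2(q-1)$, the set $H$ is the union of exactly two of them. These two and the $q-1$ subspaces $A_{i}\cup\{0\}$, $i\neq G(0)$, form the required spread.
\end{proof}

\section{Conclusion}

We gave a short proof of the characterization of symmetric $s$-plateaued partitions for odd $p$ and $K\geq5$. One lemma is applied twice. At $a=0$ it shows that $p^{\frac{n+s}{2}}$ is an integer, and then at every $a$ it determines the supports, signs and duals at once. The applications to $(p-1)$-forms and spreads follow from the resulting character sums.

The proof of Lemma \ref{line} needs the character sums to be real. We have therefore not addressed the following questions from \cite{WWFLL1}.
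\begin{itemize}
\item For odd $p$, must the functions generated by a nonsymmetric $s$-plateaued partition share their Walsh support?
\item Can an $s$-plateaued partition of depth greater than $4$ generate a balanced function?
\end{itemize}

\begin{thebibliography}{10}
\bibitem{AM}
N. Anbar, W. Meidl, Bent partitions, Des. Codes Cryptogr., vol.90, no.4, pp.1081-1101, 2022.
\bibitem{HLL}
J. Y. Hyun, J. Lee, Y. Lee, Explicit criteria for construction of plateaued functions, IEEE Trans. Inf. Theory, vol.62, no.12, pp.7555-7565, 2016.
\bibitem{IR}
K. Ireland, M. Rosen, A Classical Introduction to Modern Number Theory, Springer, New York, 1990.
\bibitem{Metsch}
K. Metsch, Improvement of Bruck's completion theorem, Des. Codes Cryptogr., vol.1, no.2, pp.99-116, 1991.
\bibitem{Shrikhande}
S. S. Shrikhande, The uniqueness of the $L_{2}$ association scheme, Ann. Math. Statist., vol.30, no.3, pp.781-798, 1959.
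\bibitem{WWF}
J. Wang, Y. Wei, F.-W. Fu, Further results on bent partitions, IEEE Trans. Inf. Theory, vol.72, no.5, pp.3447-3459, 2026.
\bibitem{WWFLL1}
J. Wang, Y. Wei, F.-W. Fu, J. Li, F. Li, Constructions and characterizations of $s$-plateaued partitions, arXiv:2606.27776, 2026.
\bibitem{WWFLL2}
J. Wang, Y. Wei, F.-W. Fu, J. Li, F. Li, Characterizations and MacWilliams-like identities of weakly regular bent partitions, arXiv:2610.41779, 2026.
\bibitem{Wu}
Z. Wu, Fine difference structure and prime-power depth of bent partitions, arXiv:2608.28133, 2026.
\bibitem{ZZ}
Y. Zheng, X. M. Zhang, On plateaued functions, IEEE Trans. Inf. Theory, vol.47, no.3, pp.1215-1223, 2001.
\end{thebibliography}

\end{document}
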